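\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\RR{{\mathbf R}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}
\def\EH{\operatorname{EH}}
\def\init{\operatorname{in}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Notation}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Real linear series and branching of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that parity is the only restriction on the number of real pencils
among the Catalan number of pencils of degree $d$ on a general real curve of
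genus $2d-2$. In particular, the minimum is $1$ if $d$ is a power of two and
$0$ otherwise. We also determine the possible numbers of real linear series of
any dimension when the Brill-Noether number is zero and the degree is odd, and
we obtain a partial answer in even degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a real curve of genus $g$, assumed smooth, projective and
geometrically connected. A \emph{real} $\fg^r_d$ on $C$ is a complex linear
series of dimension $r$ and degree $d$ which is fixed by conjugation, that is, a
real point of the scheme $G^r_d(C)$. Throughout this paper the Brill-Noether
number is zero, so that with $a=r+1$ and $b=g-d+r$ we have
$$g=ab,\qquad d=(a-1)(b+1).$$
We call $C$ \emph{general} if $G^r_d(C)$ is finite and reduced. The number of
complex $\fg^r_d$s is then
$$N=g!\prod_{i=0}^r\frac{i!}{(b+i)!},$$
the number of standard tableaux on an $a\times b$ rectangle, and we write $n(C)$
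for the number of real ones. Clearly $n(C)\equiv N\pmod 2$. Which values does
$n(C)$ take?

For pencils this problem was posed by Cools and Coppens \cite{CC}. Osserman
\cite{Os} had shown that $N$ occurs, and Cools and Coppens obtained the value
$\binom{d-1}{\lceil (d-1)/2\rceil}$. They pointed out that parity allows the
value $0$ unless $d$ is a power of two, and that this value was known only in
genus $4$ and $8$. Lieblich and Osserman \cite[Corollary 1.1]{LO} then used their
universal space of limit linear series to obtain the value $0$ for odd $d$, and
the value
$$\frac1{d-1}\binom{d-1}{d/2}$$
for even $d$. The latter grows exponentially. It is the least that their
degeneration can give, and they leave open whether other curves do better
\cite[Remark 4.8]{LO}. We solve the problem of Cools and Coppens completely.

\begin{thm}\label{thm:pencils}
Let $d\geq2$, $g=2d-2$ and $N=\frac1d\binom{2d-2}{d-1}$. There is a general real
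curve $C$ of genus $g$ with exactly $n$ real $\fg^1_d$s if and only if
$$0\leq n\leq N\quad\text{and}\quad n\equiv N \pmod 2.$$
For each such $n$, the number of connected components of $C(\RR)$ can be
prescribed to be any of $1,\dots,g+1$.

In particular, the least number of real $\fg^1_d$s is $1$ if $d$ is a power of
two, and $0$ otherwise.
\end{thm}

For example, in genus $10$, $14$, $18$ and $22$ the curves of \cite{LO} have $2$,
$5$, $14$ and $42$ real pencils, while the true minima are $0$, $1$, $0$ and $0$.

One would like the same statement for all $r$. If $a$ or $b$ is $1$ then $N=1$,
and Serre duality reduces the case $b=2$ to Theorem \ref{thm:pencils}, so we may
assume $a,b\geq3$. Here the statement needs a correction, because the congruence
modulo four found by Hein, Sottile and Zelenko \cite{HSZ} in real Schubert
calculus has a counterpart for curves. Call an integer $n$ \emph{admissible} if
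$0\leq n\leq N$ and
$$n\equiv N \pmod 2\ \text{ when } d\neq g-1,\qquad
n\equiv N\pmod 4\ \text{ when } d=g-1.$$
Note that $d=g-1$ exactly when $a=b$.

\begin{thm}\label{thm:higher}
Suppose that $a,b\geq3$. Then
\begin{enumerate}
\item $n(C)$ is admissible for every general real curve $C$ of genus $g$;
\item if $d$ is odd, or if $g=9$, every admissible integer occurs as $n(C)$;
\item in all cases, every admissible integer $n\geq(2g)^{1/4}\sqrt N$ occurs as
$n(C)$.
\end{enumerate}
\end{thm}

Thus the problem is solved in every dimension when the degree is odd. When $d$
is even, $a,b\geq3$ and $g\neq9$, we do not determine which admissible integers
below the bound in (3) occur.

Both theorems are proved by constructing curves with extreme values of $n(C)$
and moving from one to the other. In \S\ref{sec:walls} we show that no value is
skipped, provided that over a general branch point of the moduli space only one
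linear series is critical. In \S\ref{sec:pencils} we verify this for pencils, and
we construct curves with at most one real pencil by smoothing binary trees of
elliptic curves. Each vertex of the tree is chosen so that a real limit linear
series must double its ramification index there. The smoothing theorem of
\cite{LO} is used as it stands.

In higher dimension we work with the rational curves with elliptic tails used in
\cite{Os} and \cite{LO}, which are governed by the Wronski map. Let
$\Omega\cong\AA^{ab}$ be the variety of subspaces of $\CC[x]$ having a basis of
degrees $b,b+1,\dots,b+a-1$. The Wronski map $W:\Omega\to\AA^{ab}$ sends a
subspace to its monic Wronskian; it is finite of degree $N$. In
\S\ref{sec:wronski} we prove the following, and in \S\ref{sec:higher} we deduce
Theorem \ref{thm:higher}.

\begin{thm}\label{thm:wronski}
Suppose that $a,b\geq3$. Then the Jacobian determinant of $W$ is an irreducible
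polynomial. The fiber over a general critical value contains exactly one
critical point if $a\neq b$, and at most two if $a=b$.
\end{thm}

The extreme fibers of the real Wronski map that we need were already known.
Totally real fibers come from the theorem of Mukhin, Tarasov and Varchenko
\cite{MTV}. Fibers without real points were found by Eremenko and Gabrielov
\cite{EG2} for $a$ and $b$ even, and fibers counted by domino tableaux by
Levinson and Purbhoo \cite{LP}. For $a=b=3$, all admissible values appear in the
computations reported in \cite{HSZ}. The role of Theorem \ref{thm:wronski} is to
supply the intermediate values for all $a$ and $b$.

\section{A wall-crossing lemma}\label{sec:walls}

This section isolates the topological argument common to both theorems. A real
structure on a complex manifold $B$ is an antiholomorphic involution, and
$B(\RR)$ denotes its fixed locus.

\begin{lem}\label{lem:walls}
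Let $\pi:G\to B$ be a proper holomorphic map of complex manifolds of the same
pure dimension, compatible with real structures on both, with $B(\RR)$ connected.
Suppose that outside a closed analytic subset $Z\subset B$ of codimension at
least $2$, every fiber contains at most $\delta$ critical points. Let $S$ be the
set of numbers of real points in the fibers over real regular values. Then
consecutive elements of $S$ differ by at most $2\delta$.
\end{lem}

\begin{proof}
A nonisolated point of a fiber is critical, so $\pi$ is finite over
$B\smallsetminus Z$. The set $D$ of critical values is analytic and nowhere
dense. After enlarging $Z$, we may assume that $D\smallsetminus Z$ is a smooth
hypersurface. The set $Z\cap B(\RR)$ has real codimension at least $2$, so
$B'=B(\RR)\smallsetminus Z$ is connected. The regular values are dense in $B'$.

Near a point of $D\cap B'$, choose coordinates $t_i$ compatible with the real
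structure such that $D=\{t_1=0\}$. Over a small polydisc, each connected
component of $G$ is a cover of the form $s^e=t_1$, and at most $\delta$ components
have $e>1$. A component which is not preserved by conjugation has no real
points. A preserved component with $e=1$ has one real point over each real point.
On a preserved component with $e>1$, conjugation acts by $s\mapsto\zeta\bar s$
for a root of unity $\zeta$, so each fiber has at most two real points. Hence
every point of $B'$ has a neighborhood on which the numbers of real points in
regular fibers differ by at most $2\delta$.

Now suppose that $n_1<n_2$ are consecutive in $S$ and $n_2-n_1>2\delta$. Consider
the regular values with at most $n_1$ real preimages, and those with at least
$n_2$. Their closures in $B'$ are nonempty and disjoint, and they cover $B'$. This
is a contradiction.
\end{proof}

\begin{rem}
The ramification indices play no role in the lemma. What must be excluded is that
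several collisions happen at once along a whole wall.
\end{rem}

\section{Real pencils by degeneration}\label{sec:pencils}

In this section we prove Theorem \ref{thm:pencils}. We first construct curves
with the extreme numbers of real pencils, and then check the hypothesis of Lemma
\ref{lem:walls}.

\subsection{Smoothing}

An Eisenbud-Harris limit $\fg^r_d$ on a curve $X_0$ of compact type consists of a
$\fg^r_d$ on each component, called its aspect there. At each node the two
vanishing sequences must satisfy $\alpha_i+\alpha'_{r-i}\geq d$, and the limit
series is \emph{refined} if equality always holds. The scheme $G^{r,\EH}_d(X_0)$
is the union, over all choices of sequences giving equality, of the products of
the schemes of linear series on the components with at least that vanishing. We
use the theorem of Lieblich and Osserman in the following form.

\begin{prop}\label{prop:smoothing}
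Let $X_0$ be a stable curve of compact type and genus $g$ over $\RR$. Suppose that
$G^{r,\EH}_d((X_0)_\CC)$ is finite and has exactly $n$ conjugation-invariant
points, all reduced. Then there are general real curves $C$, arbitrarily close to
$X_0$, with $n(C)=n$.
\end{prop}

\begin{proof}
Choose a real one-parameter smoothing of $X_0$ with regular total space. By
\cite[Theorem 1.3]{LO}, on the nearby real fibers $G^r_d$ is finite and has
exactly $n$ real points, all reduced. Over the deformation space of such a fiber,
the relative $G^r_d$ is proper, and it is \'etale at these $n$ points. So small
real deformations still have exactly $n$ real $\fg^r_d$s. By Gieseker's theorem
\cite{Gi}, a dense set of them are general.
\end{proof}

The \emph{topological type} of a real curve records the number of components of
$C(\RR)$, and whether $C(\RR)$ separates $C(\CC)$.

\begin{lem}\label{lem:type}
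Suppose that all components and nodes of $X_0$ are real, that each component has
genus $0$ or $1$, and that exactly $c-1$ of the $g$ elliptic components have
disconnected real locus. If $C$ is a real curve close to $X_0$, then $C(\RR)$ has
$c$ components, and it separates $C(\CC)$ if and only if $c=g+1$.
\end{lem}

\begin{proof}
Since the dual graph is a tree, smoothing a node always joins two different
circles into one. This gives the number of components. If $c\leq g$, some
elliptic component has connected real locus. It contains a path from a point to
its conjugate which avoids the real points, and such a path persists on $C$.
Finally, $g+1$ disjoint circles always separate a surface of genus $g$.
\end{proof}

\subsection{Elliptic curves with three marked points}

The following proposition provides the vertices of our trees.

\begin{prop}\label{prop:vertex}
Let $m\geq2$. There is a nonempty open set of real genus one curves $E$ with three
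distinct real points $P_1,P_2,P_3$ having the following property: for
$1\leq j<m$, no real pencil of degree $m+j$ on $E$ has nonzero sections
$s_1,s_2,s_3$ with
\begin{equation}\label{eq:orders}
\operatorname{ord}_{P_1}s_1\geq m,\qquad \operatorname{ord}_{P_2}s_2\geq m,\qquad
\operatorname{ord}_{P_3}s_3\geq 2j.
\end{equation}
This set contains curves with $E(\RR)$ connected and curves with $E(\RR)$
disconnected.
\end{prop}

We obtain these curves by smoothing a rational curve with an isolated real node,
where we can compute.

\begin{lem}\label{lem:nodal}
Let $m\geq 2$ and $(P_1,P_2,P_3)=(-1,1,0)$, and let $\eta>0$ be sufficiently
small. Suppose that $1\leq j<m$ and that $V$ is a real pencil of polynomials of
degree at most $m+j$ satisfying \eqref{eq:orders}. Then the evaluations at
$i\eta$ and $-i\eta$ are linearly independent on $V$.
\end{lem}

\begin{proof}
Put $e=m+j$. Any two of the orders $m,m,2j$ have sum greater than $e$, so the
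$s_i$ are pairwise independent. We may choose them real, with $s_3=s_1-s_2$.

Let $\Lambda$ be the space of all pairs $(s_1,s_2)$ of real polynomials of degree
at most $e$ such that $s_1$, $s_2$ and $s_1-s_2$ satisfy \eqref{eq:orders}. We
claim that the map $\Lambda\to\RR^2$ given by $s_1(0)$ and the coefficient of
$x^{2j}$ in $s_1-s_2$ is injective. For a pair in the kernel, the Wronskian
vanishes to order at least $m-1$ at $\pm1$ and at least $2j+1$ at $0$. Its degree
is at most $2e-2$, so it is zero, and $s_1$, $s_2$, $s_1-s_2$ are proportional. If
the pair were nonzero, two of these would be nonzero, and they would have more
than $e$ zeros. This proves the claim.

For $0\leq k<m$, define
$$y_k(x)=\int_{-1}^x(x^2-u^2)^k(1+u)^{m-k-1}\,du.$$
This is a polynomial of degree at most $m+k$, and the substitution
$u=-1+(1+x)t$ shows that it is divisible by $(1+x)^m$. The number $y_k(0)$ is
nonzero, of sign $(-1)^k$, and
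$$y_k(x)-y_k(-x)=x^{2k+1}\int_{-1}^1(1-t^2)^k(1+xt)^{m-k-1}\,dt.$$
It follows that
$$y_k(x)^2-y_k(-x)^2=x^{2k+1}\phi_k(x^2)$$
for a real polynomial $\phi_k$ with $(-1)^k\phi_k(0)>0$. Together with the claim,
these facts also show that every element of $\Lambda$ has the form
$$s_1=\alpha y_j(x)+\beta xy_{j-1}(x),\qquad
s_2=\alpha y_j(-x)+\beta xy_{j-1}(-x)$$
with $\alpha,\beta\in\RR$. For this pair,
$$s_1(x)s_2(-x)-s_1(-x)s_2(x)
=x^{2j+1}\bigl(\alpha^2\phi_j(x^2)-\beta^2\phi_{j-1}(x^2)\bigr).$$
Choose $\eta$ so small that $(-1)^k\phi_k(-\eta^2)>0$ for all $k<m$. At $x=i\eta$
the expression in parentheses is then a definite form in $(\alpha,\beta)$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
The property is open, because the spaces of pencils satisfying \eqref{eq:orders}
are proper. Consider the plane cubics
$$E_t:\ v^2=(u-1)(u^2+t),$$
with point at infinity $O$. For small $t\neq 0$, the real locus has one component
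if $t>0$ and two if $t<0$. The curve $E_0$ has a node with conjugate branches.
Identify its normalization with $\PP^1$ over $\RR$ so that the node has preimages
$\pm i\eta$, with $\eta$ as in Lemma \ref{lem:nodal}. Extend $-1,1,0$ to local real
sections $P_1,P_2,P_3$. We show that $E_t$ has the property for all small
$t\neq0$.

Otherwise there are real pencils of a fixed degree $e=m+j$ satisfying
\eqref{eq:orders} for a sequence $t\to0$. Their line bundles have the form
$I_Q\otimes\cO((e+1)O)$ with $Q\in E_t(\RR)$, where $I_Q$ is the ideal sheaf. As
$Q$ ranges over the total space, the sections of these sheaves form a vector
bundle, because $\cO((e+1)O)$ is globally generated and has no $H^1$. By
compactness, we obtain $Q\in E_0(\RR)$ and a real pencil of sections of
$I_Q\otimes\cO((e+1)O)$ on $E_0$ satisfying \eqref{eq:orders}.

If $Q$ is the node, pull back to $\PP^1$ and remove the base points $\pm i\eta$.
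The result is a pencil of degree $e-1$ with total ramification at least $2e-3$,
which is impossible. If $Q$ is a smooth point, the sheaf is invertible. The
pullback is then a real pencil of degree $e$ on which the evaluations at
$\pm i\eta$ are dependent, contradicting Lemma \ref{lem:nodal}.
\end{proof}

\subsection{Binary trees}

For the rest of this section $r=1$ and $g=2d-2$.

\begin{defn}\label{def:tree}
We define real curves $X_k$ of compact type and genus $2^k-1$, each with a smooth
real point called its \emph{root}. The curve $X_1$ is a genus one curve with a
real point. To form $X_{k+1}$, take $(E,P_1,P_2,P_3)$ as in Proposition
\ref{prop:vertex} with $m=2^k$, attach curves of the form $X_k$ by their roots at
$P_1$ and $P_2$, and let $P_3$ be the root.

Let $l$ be the integer with $2^{l-1}<d\leq2^l$. If $d=2^l$, let $Y$ be a curve of
the form $X_l$. Otherwise let $Y$ be a chain of $2d-1-2^l$ real elliptic curves
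joined at real points, with a real root on the last one. Let $X_0$ be the curve of
genus $g$ obtained by joining $X_l$ and $Y$ at their roots.
\end{defn}

Each pointed component of $X_0$ may be chosen freely in an open set of real
moduli, with either one or two real circles. Such a set is Zariski dense. We may
therefore assume that each component satisfies the pointed Brill-Noether theorem
\cite[Theorem 4.5]{EH86}: the pencils of degree $d$ with prescribed vanishing at
the nodes form a scheme which is empty or of the expected dimension.

\begin{prop}\label{prop:tree}
The scheme $G^{1,\EH}_d((X_0)_\CC)$ is finite. If $d<2^l$, it has no
conjugation-invariant point. If $d=2^l$, it has at most one, and any such point is
reduced.
\end{prop}

\begin{proof}
For a limit series, the adjusted Brill-Noether numbers of the aspects are
nonnegative by our choice of components. Their sum is at most $0$, with equality
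only for refined series \cite{EH86}. So every limit series is refined, and all the
adjusted numbers vanish. Consequently $G^{1,\EH}_d$ is finite, and is the disjoint
union of the products which define it.

Define the \emph{index} of a limit series at a node to be $\alpha_1-\alpha_0$,
where $(\alpha_0,\alpha_1)$ is the vanishing sequence on either side. On a given
component, remove the base points at the nodes, and let $e$ be the degree of the
resulting pencil. If the indices at the nodes of this component are $m_i$, then
\begin{equation}\label{eq:index}
2e-3=\sum_i(m_i-1),\qquad 1\leq m_i\leq e.
\end{equation}
On a component with one node this forces $m_1=e=2$. On a component with two nodes
it gives $m_2\leq m_1+1$.

Now suppose that the limit series is invariant, so that all its aspects are real.
We claim that its index at the root of each subcurve $X_k$ is $2^k$. We have just
seen this for $k=1$. On the root component of $X_{k+1}$ we have $m_1=m_2=m=2^k$ by
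induction. Then \eqref{eq:index} gives $m_3=2j$ and $e=m+j$, with $1\leq j\leq m$.
Proposition \ref{prop:vertex} excludes $j<m$, so $m_3=e=2m$, as claimed.

If $d<2^l$, the index at the root of the chain $Y$ is at most one more than the
genus of $Y$, hence at most $2d-2^l<2^l$. So there is no invariant limit series.

If $d=2^l$, then on every component the pencil of degree $e$ contains the divisor
$eP$, where $P$ is the root of the corresponding subcurve. The scheme of pencils
of degree $e$ containing $eP$ is the projective space of lines in
$H^0(\cO(eP))/\CC$. The conditions at the other nodes are linear, since they ask
that the differential of a function vanish to a given order. A finite linear
subspace has at most one point, which is reduced. Finally, the multiplicities of
the base points at the nodes are determined one after another, starting from the
leaves, by the degrees $e$ and by refinedness. This proves the last assertion.
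\end{proof}

\subsection{Critical pencils}

Let $\pi:\cG^1_d\to\cT_g$ be the universal space of pencils over Teichm\"uller
space. The map $\pi$ is proper, and $\cG^1_d$ is smooth of pure dimension
$2g+2d-5=3g-3$; see \cite[Chapter XXI, Proposition 6.8]{ACG}. We call a pencil on
$C$ \emph{critical} if it is a critical point of $\pi$, that is, if $G^1_d(C)$ has
nonzero tangent space there.

\begin{prop}\label{prop:critical}
Let $d\geq3$. The complex curves with two distinct critical $\fg^1_d$s form a
subset of codimension at least $2$ in $\cM_g$.
\end{prop}

The idea is that two critical pencils along a divisor would share most of their
ramification points. The dimension estimate which finishes the argument is a
method of Arbarello and Cornalba \cite{AC}.

\begin{proof}
The subset is constructible. If the assertion fails, there is a family of curves
over a smooth variety $S$ of dimension $3g-4$, with injective Kodaira-Spencer
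maps, carrying two everywhere distinct families of critical pencils. By counting
branch points, curves of gonality less than $d$ depend on at most $3g-5$ moduli.
Likewise, covers of degree at least $2$ of curves of positive genus depend on at
most $2g-2<3g-4$ moduli.

After shrinking $S$ and making an \'etale base change, we may therefore assume
that on each fiber $C$ the pencils are complete, are given by maps
$f,f':C\to\PP^1$ of degree $d$, and that
$$\varphi=(f,f'):C\to\PP^1\times\PP^1$$
is birational onto its image. Indeed, if $\varphi$ were not birational, its image
would be rational. Both maps would then factor through a single map to $\PP^1$,
necessarily of degree $d$, and the pencils would coincide.

Let $C$ be the fiber over a general $s\in S$, and put $L=f^*\cO(1)$. The tangent
space to $G^1_d(C)$ at $L$ has the dimension of the kernel of the Petri map. By
the base-point-free pencil trick, this kernel is $H^0(K_C\otimes L^{-2})$; see
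\cite[Chapters III and IV]{ACGH}. Choose a nonzero element $\omega$ of it. Since
$f$ extends over $S$, the hyperplane $T_sS\subset H^1(T_C)$ is killed by the map
$H^1(T_C)\to H^1(L^2)$ induced by $df$. By Serre duality, $T_sS$ is annihilated by
the quadratic differential $\omega\,df$. In the same way it is annihilated by a
nonzero $\omega'\,df'$, so these two quadratic differentials are proportional.

The ramification divisors of $f$ and $f'$ each have degree $2g-2+2d=3g$, and we
have shown that both lie in one divisor of degree $4g-4$. Their greatest common
divisor $A$ thus has degree at least $2g+4$. The line bundle
$$M=\varphi^*T_{\PP^1\times\PP^1}/T_C(A)$$
is the normal sheaf of $\varphi$ modulo torsion. It has degree
$4d+2g-2-\deg A\leq2g-2$, so $h^0(M)\leq g$.

On the other hand, the curve $\varphi(C)$ determines $C$. The resulting map from
$S$ to the linear system $|\cO(d,d)|$ is therefore an immersion at the general
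point $s$. Hence a nonzero vector in $T_sS$ induces a section of the normal sheaf
of $\varphi$ which is nonzero at a general point of $C$. So $T_sS$ injects into
$H^0(M)$. This gives $3g-4\leq g$, which is false for $g\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
The conditions on $n$ are clearly necessary. Fix $c$ with $1\leq c\leq g+1$, and
choose the curve of Definition \ref{def:tree} so that exactly $c-1$ components
have disconnected real locus. By Propositions \ref{prop:smoothing} and
\ref{prop:tree}, it has a general real smoothing $C_-$ with $n(C_-)\leq1$.

Next, attach $g$ real elliptic curves, exactly $c-1$ of them with disconnected
real locus, to distinct real points of $\PP^1$. As explained in the proof of
\cite[Corollary 4.7]{LO}, the limit $\fg^1_d$s on this curve form a scheme which
is isomorphic, compatibly with conjugation, to the scheme of $\fg^1_d$s on $\PP^1$
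ramified at the $g$ points. By \cite{MTV}, this consists of $N$ reduced real
points. We obtain a general real smoothing $C_+$ with $n(C_+)=N$. For $d=2$ we are
done, so let $d\geq3$.

By Lemma \ref{lem:type}, $C_-$ and $C_+$ have the same topological type. The real
curves of one type are parametrized by the real locus of a real structure on
$\cT_g$ and its universal curve, and this locus is connected \cite{SS}. By
Proposition \ref{prop:critical}, Lemma \ref{lem:walls} applies to $\pi$ with
$\delta=1$. The regular values of $\pi$ are the general curves. So every integer of
the parity of $N$ between $n(C_-)$ and $N$ occurs in this topological type.

The last assertion follows, since the Catalan number $N$ is odd exactly when $d$
is a power of two.
\end{proof}

\section{Branching of the Wronski map}\label{sec:wronski}

In this section we prove Theorem \ref{thm:wronski}. The proof is inductive, and
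requires us to treat all Schubert cells together.

\subsection{Definitions}

We begin with standard facts, for which see \cite{EH83} and
\cite[\S\S1--2]{LP}. All partitions have at most $a$ parts. We put
$A(\lambda)=\{\lambda_i+a-i:1\leq i\leq a\}$, and write $f^\lambda$ for the number
of standard tableaux of shape $\lambda$. For an $a$-dimensional subspace
$U\subset\CC[x]$, let $p_\mu$ be its Pl\"ucker coordinate at the monomials with
exponents $A(\mu)$, taken in increasing order. Up to a scalar, the Wronskian of
$U$ is
\begin{equation}\label{eq:wronskian}
\sum_\mu\gamma_\mu p_\mu x^{|\mu|},
\end{equation}
where $\gamma_\mu>0$ is the Vandermonde determinant of $A(\mu)$.

\begin{notn}
Let $\Omega_\lambda\cong\AA^{|\lambda|}$ be the cell of subspaces having a basis
$$x^k+\sum_{l<k,\ l\notin A(\lambda)}u_{kl}x^l,\qquad k\in A(\lambda).$$
We give $u_{kl}$ the weight $k-l$. Let $W_\lambda=\sum_iW_{\lambda,i}x^i$ be the
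monic Wronskian, and let $J_\lambda$ be the Jacobian determinant of the map
$W_\lambda:\Omega_\lambda\to\AA^{|\lambda|}$. For $\mu\subseteq\lambda$, let
$Y_\mu\subseteq\Omega_\lambda$ be the locus of subspaces whose set of vanishing
orders at $0$ is $A(\mu)$.
\end{notn}

The function $W_{\lambda,i}$ is homogeneous of weight $|\lambda|-i$, so $J_\lambda$
is homogeneous as well. The map $W_\lambda$ is finite of degree $f^\lambda$. The
variety $Y_\mu$ is smooth and irreducible of dimension $|\lambda|-|\mu|$, and
$\overline Y_\mu$ is the union of the $Y_{\mu'}$ with
$\mu\subseteq\mu'\subseteq\lambda$. The $\overline Y_\mu$ with $|\mu|=k$ are the
irreducible components of the locus where $x^k$ divides $W_\lambda$. Each of them
maps finitely onto the space of monic polynomials divisible by $x^k$.

\begin{ex}\label{ex:small}
We record the small cases, all of which follow directly from \eqref{eq:wronskian}.
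\begin{enumerate}
\item If $\lambda$ is a row or a column, then $W_\lambda$ is an isomorphism and
$J_\lambda$ is constant.
\item On $\Omega_{21}$, normalize $p_{21}=1$. Then $p_\emptyset,p_2,p_{11}$ are
coordinates of weights $3,1,1$, and $p_1=p_2p_{11}$. So $J_{21}$ is a nonzero
multiple of $\gamma_2p_2-\gamma_{11}p_{11}$.
\item Up to scalars, the coordinates of weight $1$ on $\Omega_\lambda$ are
$y_c=\gamma_{\lambda-c}p_{\lambda-c}/(\gamma_\lambda p_\lambda)$, where $c$ runs
over the corners of $\lambda$. The variety $\overline Y_{\lambda-c}$ is the
$y_c$-axis, and on it $W_\lambda=x^{|\lambda|-1}(x+y_c)$.
\item If $|\lambda|-|\mu|=2$, then $\overline Y_\mu$ is a coordinate plane. If
$\lambda/\mu$ is a domino, $W_\lambda$ maps this plane isomorphically onto its
image. Otherwise $\lambda/\mu$ consists of two corners $c,c'$, and on the plane
$$W_\lambda=x^{|\mu|}\bigl(x^2+(y_c+y_{c'})x+\kappa y_cy_{c'}\bigr)$$
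with $\kappa>0$. The Jacobian of this map is a nonzero multiple of $y_c-y_{c'}$.
\end{enumerate}
\end{ex}

Our main tool is the behavior of $W_\lambda$ in the usual product decomposition of
a neighborhood of $Y_\mu$. We grade the functions on $\Omega_\mu\times Y_\mu$ by
their weight in the first factor, and write $\init_\mu F$ for the nonzero
component of $F$ of lowest weight.

\begin{lem}\label{lem:product}
The open set $\{p_\mu\neq0\}\subseteq\Omega_\lambda$ is isomorphic over $\RR$ to
$\Omega_\mu\times Y_\mu$, with $Y_\mu$ corresponding to $\{0\}\times Y_\mu$.
Writing its points as $(u,v)$, we have
\begin{equation}\label{eq:initial}
\init_\mu W_{\lambda,i}=
\begin{cases}
W_{\mu,i}(u)\,W_{\lambda,|\mu|}(v)&\text{if } i<|\mu|,\\
W_{\lambda,i}(v)&\text{if } i\geq|\mu|.
\end{cases}
\end{equation}
Moreover $\init_\mu J_\lambda=J_\mu(u)J_{\lambda/\mu}(v)$, where
$J_{\lambda/\mu}\neq0$ is an equation for the ramification divisor of
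$W_\lambda|_{Y_\mu}$.
\end{lem}

\begin{proof}
If $p_\mu(U)\neq0$, then $U$ has a unique basis
$f_k=x^k+\sum_{l\notin A(\mu)}c_{kl}x^l$, for $k\in A(\mu)$. Keeping the terms of
each $f_k$ of degree at most $k$ gives a point $u\in\Omega_\mu$. Keeping those of
degree at least $k$ gives a subspace $v$ with vanishing orders $A(\mu)$. Consider
the linear automorphism of $\CC[x]$ which sends $x^k$, for $k\in A(\mu)$, to the
corresponding basis vector of $u$, and fixes the other monomials. It preserves
degrees and carries $v$ to $U$. So $U\in\Omega_\lambda$ if and only if
$v\in Y_\mu$, which gives the decomposition.

Let $w_i$ be the coefficient of $x^i$ in the Wronskian of the $f_k$. If every
$c_{kl}$ is given the weight $k-l$, whether positive or negative, then $w_i$ is
homogeneous of weight $|\mu|-i$. For $i<|\mu|$, its terms of lowest weight in $u$
are therefore those not involving $v$, and their sum is $\gamma_\mu W_{\mu,i}(u)$.
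The function $w_{|\lambda|}$ is a unit, so it is independent of $u$. Setting $u=0$
shows that $\gamma_\mu/w_{|\lambda|}=W_{\lambda,|\mu|}(v)$. This proves the first
case of \eqref{eq:initial}, and the second is just restriction to $u=0$.

Finally, take the wedge product of the differentials of the functions
\eqref{eq:initial}. Those with $i\geq|\mu|$ give a nonzero form of top degree on
$Y_\mu$, whose divisor is the ramification divisor. The others then contribute
$J_\mu(u)\,du$ times a unit of $Y_\mu$. The volume form of $\Omega_\lambda$ is $du$
times a nowhere vanishing form on $Y_\mu$, again because units are independent of
$u$. The last assertion follows.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{prop:irreducible}
If $\lambda\supseteq(2,1)$, then $J_\lambda$ is irreducible.
\end{prop}

\begin{proof}
We use induction on $|\lambda|$, starting from Example \ref{ex:small}(2). Let
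$\lambda\supsetneq(2,1)$. By Lemma \ref{lem:product}, $J_\lambda$ vanishes on
$Y_{21}$. Write $J_\lambda=F_0F$, where $F_0$ is irreducible and vanishes on
$Y_{21}$. The factor $F$ is homogeneous, and we suppose for a contradiction that
its weight is positive.

We claim that $F$ does not vanish identically on $Y_\mu$ for any
$\mu\subsetneq\lambda$. If $\mu\not\supseteq(2,1)$, then $J_\mu$ is constant, so
this holds even for $J_\lambda$. If $\mu\supseteq(2,1)$, then $F_0$ vanishes on
$Y_\mu$, so $\init_\mu F_0$ has positive weight. We have
$$\init_\mu F_0\cdot\init_\mu F=J_\mu J_{\lambda/\mu}.$$
By induction $J_\mu$ is irreducible over $\CC$, hence over $\CC(Y_\mu)$. So
$\init_\mu F$ has weight zero, which is the claim. Since $J_\mu$ has constant
coefficients, the displayed identity now shows that $F|_{Y_\mu}$ divides
$J_{\lambda/\mu}$ for every $\mu\subsetneq\lambda$.

By the claim and homogeneity, $F$ has no zero on any of the punctured axes
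$Y_{\lambda-c}$. If $\lambda/\mu$ is a domino, then $J_{\lambda/\mu}$ is a unit, so
$F$ vanishes on the plane $\overline Y_\mu$ only at the origin. This is impossible.
Hence no domino can be removed from $\lambda$. It is therefore a staircase, and it
has at least three corners.

For any two corners $c,c'$, restrict $F$ to the $(y_c,y_{c'})$-plane. The
restriction divides $y_c-y_{c'}$ away from the axes, and vanishes identically on
neither axis. So it is a nonzero multiple of $y_c-y_{c'}$. Thus $F$ has weight $1$,
and $F=\sum_c\theta_cy_c$ with $\theta_c=-\theta_{c'}\neq0$ whenever $c\neq c'$.
This cannot hold for three corners.
\end{proof}

Irreducibility leaves very few ways to factor the Wronski map.

\begin{prop}\label{prop:fields}
Let $\lambda\supseteq(2,1)$, and let $K$ be a field with
$W_\lambda^*\CC(\AA^{|\lambda|})\subsetneq K\subseteq\CC(\Omega_\lambda)$. Then
$[\CC(\Omega_\lambda):K]\leq2$, and $K=\CC(\Omega_\lambda)$ unless $\lambda$ equals
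its transpose.
\end{prop}

\begin{proof}
Factor $W_\lambda$ as
$\Omega_\lambda\overset q\to Z\overset h\to\AA^{|\lambda|}$, where $Z$ is the
normalization of the target in $K$. By Proposition \ref{prop:irreducible},
$W_\lambda$ is ramified along just one prime divisor, with index $2$. Since
$\deg h>1$ and affine space is simply connected, purity of the branch locus shows
that $h$ is ramified along some divisor. Ramification indices multiply, so $q$ is
unramified in codimension one. By purity again, $q$ is \'etale over the smooth
locus of $Z$. The preimage of this locus has complement of codimension at least
$2$ in $\Omega_\lambda$, so it is simply connected. Hence $q$ is Galois. Its group
$\Gamma$ acts on $\Omega_\lambda$, preserving $W_\lambda$.

It follows that $\Gamma$ permutes the $\overline Y_\mu$, and so acts on the poset
of partitions contained in $\lambda$. A partition of size at least $3$ is
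determined by the set of partitions obtained from it by deleting a corner. By
induction on size, an automorphism of the poset is therefore the identity or
transposition, according as it fixes or exchanges $(2)$ and $(1,1)$. It remains to
show that an element $\sigma\in\Gamma$ which preserves every $\overline Y_\mu$ is
trivial.

We prove that $\sigma$ fixes $\overline Y_\mu$ pointwise, by descending induction
starting from the point $Y_\lambda$. Let $\mu'\subseteq\lambda$ be obtained by
adding a box to $\mu$. In the chart $\Omega_{\mu'}\times Y_{\mu'}$, the variety
$\overline Y_\mu$ is the product of a coordinate axis with $Y_{\mu'}$. On it,
$W_{\lambda,|\mu|}$ is a unit times the coordinate of the axis. Hence the
restriction of $W_\lambda$ to $\overline Y_\mu$ is an immersion at a general point
of $Y_{\mu'}$. Since $\sigma$ fixes this point and preserves $W_\lambda$, it is the
identity on a neighborhood of the point in $\overline Y_\mu$, and so on all of
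$\overline Y_\mu$.
\end{proof}

\subsection{Critical values}

We now compare the branches of the set of critical values at a polynomial with a
triple root.

\begin{proof}[Proof of Theorem \ref{thm:wronski}]
Here $\lambda=(b^a)$ and $W=W_\lambda$; we write $W_i$ for $W_{\lambda,i}$. The
first assertion is Proposition \ref{prop:irreducible}. Let $R=\{J_\lambda=0\}$ and
$D=W(R)$. We must bound the degree of $R\to D$.

Let $T\subset\AA^{ab}$ be the space of monic polynomials divisible by $x^3$, and
let $w\in T$ be general. Since $J_\lambda$ does not vanish identically on $Y_3$ or
$Y_{111}$, the points $U_1,\dots,U_m$ of $R$ over $w$ are exactly the points of
$Y_{21}$ over $w$. At each of them $J_{\lambda/21}\neq0$.

We work at one such point $U$, in the chart of Lemma \ref{lem:product} with
$p_{21}=1$. The coordinates on the first factor are $p_\emptyset,p_2,p_{11}$, up to
sign. Put $y=p_{22}/p_{21}$. The three-term Pl\"ucker relation reads
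$$p_1=p_2p_{11}+yp_\emptyset.$$
By \eqref{eq:wronskian}, the differentials $dW_0,dW_1,dW_2$ at $U$ are, up to a
common nonzero factor,
$$\gamma_\emptyset\,dp_\emptyset,\qquad \gamma_1y(U)\,dp_\emptyset,\qquad
\gamma_2\,dp_2+\gamma_{11}\,dp_{11}.$$
By Lemma \ref{lem:product} and Example \ref{ex:small}(2), $dJ_\lambda$ is a nonzero
multiple of $\gamma_2\,dp_2-\gamma_{11}\,dp_{11}$ modulo $dp_\emptyset$. So $R$ is
smooth at $U$, and a tangent vector to $R$ killed by $dW$ is tangent to $Y_{21}$.
Such a vector is zero, because $J_{\lambda/21}(U)\neq0$.

Thus $W$ maps the germ of $R$ at $U_i$ isomorphically onto a smooth hypersurface
germ $D_i$ at $w$, with tangent hyperplane
$$\gamma_\emptyset\,dW_1=\gamma_1y(U_i)\,dW_0.$$
Since $W$ is finite and $D$ is irreducible, the degree of $R\to D$ can be computed
at a general point of $D_1$. It equals the number of $i$ with $D_i=D_1$. This is at
most the number of $i$ with $y(U_i)=y(U_1)$, which is $[\CC(Y_{21}):K]$ for
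$K=\CC(T)(y)$.

We claim that $K\neq\CC(T)$. On $\overline Y_{21}$ we have
$$\frac{yW_3}{W_4}=
\frac{\gamma_{21}p_{22}}{\gamma_{31}p_{31}+\gamma_{22}p_{22}+\gamma_{211}p_{211}}.$$
This function is zero on the divisor $Y_{31}$, and is a nonzero constant on the
divisor $Y_{22}$. Both divisors dominate the same hyperplane of $T$, so the
function is not pulled back from $T$. This proves the claim.

Finally, the substitution $f(x)\mapsto x^{a+b-1}f(1/x)$ identifies $Y_{21}$ with an
open subset of $\Omega_\nu$, where $\nu=(b^{a-2},b-1,b-2)$. It reverses the
coefficients of the Wronskian, up to a scalar. So it identifies the extension
$\CC(Y_{21})/\CC(T)$ with the one defined by $W_\nu$. As $a,b\geq3$, the partition
$\nu$ has $a$ rows and $b$ columns. Proposition \ref{prop:fields} now shows that
$[\CC(Y_{21}):K]$ is $1$ if $a\neq b$, and at most $2$ if $a=b$.
\end{proof}

\section{Applications to linear series of higher dimension}\label{sec:higher}

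We now assume $a,b\geq3$ and prove Theorem \ref{thm:higher}. We first pass from
the Wronski map to curves.

\begin{prop}\label{prop:transfer}
If a real regular value of $W$ has exactly $n$ real preimages, then $n=n(C)$ for
some general real curve $C$ of genus $g$.
\end{prop}

\begin{proof}
After a small perturbation, the regular value $w$ has distinct roots
$P_1,\dots,P_g$. Let $\Sigma$ be the scheme of $\fg^r_d$s on $\PP^1$ with vanishing
sequence at least $(0,2,3,\dots,a)$ at each $P_i$. This intersection of Schubert
cycles is finite by \cite[Theorem 2.3]{EH83}, and it has length $N$ by
Castelnuovo's computation; see \cite{GH}.

For $U\in W^{-1}(w)$, let $U^\dagger$ be the span of the Wronskians of the
hyperplanes in $U$. These have degree at most $(a-1)(b+1)=d$. At each $P_i$ the
vanishing sequence of $U$ is $(0,1,\dots,a-2,a)$, so $U^\dagger$ has dimension $a$
and vanishing sequence $(0,2,3,\dots,a)$. Thus $U^\dagger\in\Sigma$. The map
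$U\mapsto U^\dagger$ commutes with conjugation, and it is injective by the
classical identity $U^{\dagger\dagger}=w^{a-2}U$. Therefore $\Sigma$ consists of
$N$ reduced points, exactly $n$ of them real.

In this situation, \cite[Corollary 4.7]{LO} gives a real curve of genus $g$ whose
scheme $G^r_d$ is finite with exactly $n$ real points, all reduced. We deform it to
a general curve as in the proof of Proposition \ref{prop:smoothing}.
\end{proof}

The next lemma is due to Levinson and Purbhoo \cite[\S2]{LP}. We include a proof,
since it follows quickly from Lemma \ref{lem:product}.

\begin{lem}\label{lem:domino}
Let $(l_1,\dots,l_s)$ be a sequence of $1$s and $2$s. There is a real monic
polynomial $h$ with the following property. For every $\lambda$ of size
$\sum l_i$, it is a regular value of $W_\lambda$, and its number of real preimages
is the number of chains
$$\emptyset=\mu^0\subset\mu^1\subset\dots\subset\mu^s=\lambda$$
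in which $\mu^i/\mu^{i-1}$ is a box if $l_i=1$ and a domino if $l_i=2$.
\end{lem}

\begin{proof}
We use induction on $s$. Let $h'$, of degree $k$, be the polynomial for
$(l_1,\dots,l_{s-1})$. Put $q=x^{l_s}+1$ and
$h=\varepsilon^kh'(x/\varepsilon)q(x)$, with $\varepsilon>0$ small.

For $\mu\subset\lambda$ of size $k$, consider the equation
$W_\lambda(\varepsilon\cdot u,v)=h$ on $\Omega_\mu\times Y_\mu$, where
$\varepsilon$ acts through the weights. Divide the coefficient of $x^i$ by
$\varepsilon^{k-i}$ for each $i<k$. By \eqref{eq:initial}, the resulting system is
regular at $\varepsilon=0$, where it is equivalent to
$$W_\mu(u)=h',\qquad W_\lambda(v)=x^kq.$$
By Example \ref{ex:small}, the second equation has one solution, which is real and
simple, if $\lambda/\mu$ is a box or a domino. Otherwise it reads $y_c+y_{c'}=0$,
$\kappa y_cy_{c'}=1$, and has two simple nonreal solutions.

By the implicit function theorem, all these solutions persist for small
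$\varepsilon$, and each remains real or nonreal. As $\mu$ varies they give
$f^\lambda$ distinct points, which must be the whole fiber.
\end{proof}

In particular, the sequence $(1,\dots,1)$ gives a general real curve with
$n(C)=N$. We use this to prove the congruence modulo four. The principle, that it
is forced by an involution with few fixed points, is that of Hein, Sottile and
Zelenko \cite{HSZ}. Here the involution is Serre duality.

\begin{prop}\label{prop:four}
If $a=b\geq3$, then $n(C)\equiv N\pmod4$ for every general real curve $C$.
\end{prop}

\begin{proof}
Let $\cU\subset\cM_g$ be the open substack of general curves. The $\fg^r_{g-1}$s
form an \'etale cover of $\cU$ of degree $N$. They are all complete, so the cover
has the involution $L\mapsto K_C\otimes L^{-1}$.

Consider the monodromy around a general point of a divisor in the complement of
$\cU_\CC$. Each cycle of this permutation determines a limiting line bundle $L$ on
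the central curve, with $h^0(L)\geq3$. If the involution preserved the cycle, $L$
would be a theta characteristic. But the curves having a theta characteristic with
$h^0\geq3$ form a locus of codimension at least $2$ \cite{Te}. So the cycles come
in pairs of equal length, and the monodromy is even.

The sign of the monodromy therefore factors through the fundamental group of
$(\cM_g)_\CC$. This is the mapping class group, which is perfect for $g\geq3$
\cite{Po}. Hence the double cover of $\cU$ which parametrizes orderings of the $N$
series, up to even permutations, is trivial over $\CC$. Conjugation either
preserves or exchanges its two components. So the sign of conjugation, as a
permutation of the $\fg^r_{g-1}$s, is the same for all general real curves. This
sign is $(-1)^{(N-n(C))/2}$, and it is $+1$ for a curve with $n(C)=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
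Part (1) follows from Proposition \ref{prop:four}. Let $S$ be the set of numbers of
real preimages of real regular values of $W$. By Proposition \ref{prop:transfer},
each element of $S$ occurs as $n(C)$, and so is admissible. By Theorem
\ref{thm:wronski}, Lemma \ref{lem:walls} applies to $W$ with $\delta=1$ if
$a\neq b$, and with $\delta=2$ if $a=b$. Since $N\in S$, the set $S$ contains every
admissible integer which is at least $\min S$. It remains to bound $\min S$ using
Lemma \ref{lem:domino}.

If $d$ is odd, then $a$ and $b$ are even. We use the sequence $(1,2,\dots,2,1)$. A
chain would give a domino tiling of the rectangle with two opposite corners
removed. These corners have the same chessboard color, so there is no such
tiling, and $0\in S$.

If $g=9$, then $N=42$, and the least admissible integer is $2$. For the sequence
$(1,2,2,1,2,1)$, the only chains are
$$\emptyset\subset(1)\subset(3)\subset(3,2)\subset(3,3)\subset(3,3,2)
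\subset(3,3,3)$$
and its transpose. So $2\in S$, and (2) is proved.

For (3), put $k=\lfloor g/2\rfloor$, and use the sequence of $k$ twos, followed by
a one if $g$ is odd. The chains are the standard domino tableaux of a shape $\mu$
of size $2k$ with $f^\mu=N$: the rectangle, with its corner deleted if $g$ is odd.
Fomin and Lulov \cite{FL} prove that a shape $\mu$ of size $2k$ has at most
$2^kk!\,(f^\mu/(2k)!)^{1/2}$ such tableaux. Since
$\binom{2k}k\geq4^k/(2\sqrt k)$, we conclude that
$$\min S\leq(4k)^{1/4}\sqrt N\leq(2g)^{1/4}\sqrt N.\qedhere$$
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:pencils} realizes every value in each nonseparating
topological type with real points, and among the curves with $g+1$ real
components. The same cannot hold in all types. By a theorem of Gabard \cite{Ga}, a
separating curve with $c$ real components has a real map to $\PP^1$ of degree at
most $(g+c+1)/2$. For $c=1$ this gives a real $\fg^1_d$.
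\end{rem}

\begin{rem}
When $a+b$ is odd, the real Wronski map has nonzero topological degree \cite{EG1}.
So Proposition \ref{prop:transfer} cannot give the value $0$ in this case. For
pencils, the trees of Definition \ref{def:tree} get past this obstruction. We do
not know a corresponding construction for $a,b\geq3$. The first case left
incomplete by Theorem \ref{thm:higher} is that of the $462$ series $\fg^2_{10}$ on
a curve of genus $12$.
\end{rem}

\end{document}
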